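\documentclass[11pt]{amsart}
\usepackage{amssymb,graphicx}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Marked elliptic root systems and half-periods]
{Marked elliptic root systems with non-reduced quotient via four half-periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Fialowski, K. Iohara and Y. Saito showed that the marked elliptic root systems $(R,G)$ with non-reduced quotient $R/G$ form $40$ series and one exceptional system, and that they are classified by their elliptic diagrams. We give a short proof from the axioms. Apart from the exception, such a system amounts to a labelling of the four half-periods of a plane lattice by $0,1,2,3$, and the marking divides the half-periods into two pairs. Both the isomorphism class and the diagram are read off from the labels.
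\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Among the irreducible finite root systems there is only one non-reduced series, $BC_l$ \cite{Bou}. In 1972, I. G. Macdonald \cite{Mac} classified the affine root systems and found four non-reduced series. In 1985, motivated by simple elliptic singularities, K. Saito \cite{Sai} went on to root systems $R$ whose bilinear form has a radical of dimension two. These are now called elliptic. He equipped them with a marking, that is, a rational line $G$ in the radical, and classified the pairs $(R,G)$ for which the affine root system $R/G$ is reduced.

Another approach was developed by B. Allison, S. Azam, S. Berman, Y. Gao and A. Pianzola \cite{AABGP} in 1997. They describe an extended affine root system by a finite root system and one subset of the radical for each root length; see \cite{Aza} for the comparison with K. Saito's axioms. In 2005, S. Azam, V. Khalili and M. Yousofzadeh \cite{AKY} used such triples of subsets to classify the systems of type $BC_l$ and nullity at most $3$, without marking. In 2017, M. Gorelik and A. Shaviv \cite{GS} classified the systems of nullity $k$ over $A_1$, and over $B_l$ and $C_l$ for $l\geq3$, by subsets of $\mathbb{F}_2^k$ up to affine automorphisms. For $BC_l$ they gave a description and a partial classification.

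The marked systems with non-reduced quotient were classified by A. Fialowski, K. Iohara and Y. Saito. Their list, announced in \cite{FIS23} and established in \cite{FIS24}, has $6$ reduced series, $34$ non-reduced series and one exceptional system of rank $2$. Their proof has two parts. First they glue systems of types $B_l$ and $C_l$ from K. Saito's list, which requires the automorphism groups of these systems, a computation of double cosets for each pair, and a separate enumeration in rank $1$. Then they classify the systems a second time by elliptic diagrams, in order to show that the list has no repetitions.

In this article we prove the same theorem by one direct argument. The idea is to record a long root by its half, and to measure everything against the lattice $\Lambda$ of periods of the \emph{middle} roots rather than against the root lattice. A short root $\vep_i+x$ or a long root $2(\vep_i+x)$ then has $x$ in one of the four classes of $\frac12\Lambda/\Lambda$. Each class carries no root, short roots only, long roots only, or both, and the reflections impose no relation among these four choices. The marking divides the classes into two pairs. There are ten possible pairs, five of which make $R/G$ non-reduced, and so the number of series is
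\[ 5\cdot5+\binom{6}{2}=40 . \]

Let us say what the proof depends on. The classification, including existence and the absence of repetitions, is contained in Proposition \ref{prop:exist} and Theorems \ref{thm:weak} and \ref{thm:isom}. It uses only the description of the finite root system $BC_l$. To compute the diagrams we also use the standard simple systems of affine root systems and their conjugacy. No earlier classification of elliptic root systems is used. The description by three subsets (Lemma \ref{lem:closure} and Step 1 in Section \ref{sect:proof}) is taken from \cite{AABGP,AKY} and is proved again here. The use of affine maps over $\mathbb{F}_2$ follows \cite{GS}. Attaching four independent data to the half-periods is familiar from Inozemtsev's integrable system \cite{Ino}, and has a counterpart in the Hecke algebra of type $C^\vee C_l$ \cite{Sah}. The theorem itself, the names of the systems and the definition of their diagrams are due to Fialowski, Iohara and Y. Saito.

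The article is organized as follows. Section \ref{sect:general} contains the definitions. In Section \ref{sect:list} we construct the systems and state that there are no others; this is proved in Section \ref{sect:proof}. Section \ref{sect:isom} determines the isomorphisms among them. In Section \ref{sect:main} we compute the diagrams and obtain the main theorem. Section \ref{sect:data} translates our symbols into the names and tables of \cite{FIS24}.

\section{Marked elliptic root systems}\label{sect:general}

\subsection{Definitions}
We follow \cite{Sai}. Let $F$ be a real vector space of dimension $l+2$, $l\geq1$, with a positive semi-definite symmetric bilinear form $I$ whose radical $V$ has dimension $2$. For $\alpha\notin V$, put $\alpha^\vee=2\alpha/I(\alpha,\alpha)$ and $r_\alpha(\lambda)=\lambda-I(\lambda,\alpha^\vee)\alpha$.

\begin{defn}
A subset $R\subset F$ is an \textbf{elliptic root system} of rank $l$ if
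\begin{enumerate}
\item[(R1)] the group $Q(R)$ generated by $R$ is a full lattice in $F$;
\item[(R2)] $R\cap V=\emptyset$;
\item[(R3)] $r_\alpha(R)=R$ for all $\alpha\in R$;
\item[(R4)] $I(\alpha,\beta^\vee)\in\Z$ for all $\alpha,\beta\in R$;
\item[(R5)] $R$ is not the union of two non-empty orthogonal subsets.
\end{enumerate}
A \textbf{marking} is a line $G\subset V$ with $G\cap Q(R)\neq0$. The pair $(R,G)$ is a \textbf{marked elliptic root system}, or \textbf{mERS}. An \textbf{isomorphism} $(R,G)\to(R',G')$ is a linear bijection that maps $R$ onto $R'$ and $G$ onto $G'$.
\end{defn}

We write $\ov\alpha$ for the image of $\alpha$ in $F/G$. The image $R/G$ of $R$ is an affine root system. A root system is \textbf{non-reduced} if it contains a root together with its double, and \textbf{reduced} otherwise.

\subsection{Root systems over $BC_l$}\label{sect:BC}
We use the following fact \cite[Ch.~VI, \S4.14]{Bou}. After the form is rescaled, an irreducible non-reduced finite root system of rank $l$ is
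\[ BC_l=\{\pm\vep_i\}\cup\{\pm\vep_i\pm\vep_j\mid i<j\}\cup\{\pm2\vep_i\} \]
for an orthonormal basis $\vep_1,\dots,\vep_l$. The three subsets consist of the \textbf{short}, \textbf{middle} and \textbf{long} roots. The reflections in the simple roots $\vep_i-\vep_{i+1}$ $(i<l)$ and $\vep_l$ generate the group of signed permutations, which is transitive on each subset.

Suppose that $F=\bigoplus_i\R\vep_i\oplus V$ with the $\vep_i$ orthonormal. For non-empty subsets $S,M,L$ of $V$, each symmetric under $x\mapsto-x$, put
\begin{align*}
R(S,M,L)={}&\{\pm\vep_i+x\mid x\in S\}\cup\{\pm\vep_i\pm\vep_j+x\mid i<j,\ x\in M\}\\
&\cup\{2(\pm\vep_i+x)\mid x\in L\}.
\end{align*}
If $l=1$, this set does not depend on $M$. Throughout, we write $X=S\cup L$, and $2A=\{2x\mid x\in A\}$ for $A\subset V$.

\begin{lemma}\label{lem:closure}
The set $R(S,M,L)$ satisfies {\rm(R3)} if and only if
\begin{align}
&S+2X\subset S,\quad L+2X\subset L, \label{eq:1}\\
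&S+M\subset S,\quad L+M\subset L,\quad M+2X\subset M,\quad M+2M\subset M &&\text{if } l\geq2, \label{eq:2}\\
&M+M\subset M &&\text{if } l\geq3. \label{eq:3}
\end{align}
\end{lemma}

\begin{proof}
Reflections are linear and $r_{2\gamma}=r_\gamma$, so we may compute with the halves of the long roots. For short or middle $\alpha,\beta\in BC_l$ and $x,y\in V$,
\[ r_{\alpha+x}(\beta+y)=r_\alpha(\beta)+y-I(\beta,\alpha^\vee)\,x . \]
A non-zero value of $|I(\beta,\alpha^\vee)|$ is $2$ if $\alpha$ is short or $\beta=\pm\alpha$, and is $1$ otherwise. For two middle roots, the value $1$ occurs exactly when $l\geq3$. This gives the listed inclusions.
\end{proof}

\section{MERSs with non-reduced quotient}\label{sect:list}

In this section we construct all the systems. Fix a basis $\vep_1,\dots,\vep_l,a,b$ of $F$, with the $\vep_i$ orthonormal and $a,b\in V$, and put
\[ G=\R a,\qquad H=\Z a\oplus\Z b,\qquad \Lambda=2H . \]
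The four classes of $H/\Lambda$ are the \textbf{half-periods}. The marking divides them into the two pairs $\{0,a\}$ and $\{b,a+b\}$.

\subsection{Labellings}
A \textbf{labelling} is a $\Lambda$-periodic function $c:H\to\{0,1,2,3\}$, which we extend by zero to $V$. It defines the set
\[ R(c)=R(S,\Lambda,L),\qquad S=c^{-1}\{1,3\},\quad L=c^{-1}\{2,3\}. \]
Thus $c(x)$ is the sum of those $n\in\{1,2\}$ for which $n(\vep_i+x)\in R(c)$. The \textbf{symbol} of $c$ is
\[ [\,c(b)\,c(a+b)\mid c(0)\,c(a)\,], \]
regarded as an unordered pair of unordered pairs. There are ten pairs of labels:
\[ \textbf{plain: } 00,\ 01,\ 11,\ 02,\ 22; \qquad\quad \textbf{mixed: } 12,\ 13,\ 23,\ 33,\ 03. \]
The mixed pairs are those which carry both short and long roots. Hence
\begin{equation}\label{eq:mixed}
R(c)/G \text{ is non-reduced}\iff\text{the symbol of $c$ has a mixed pair}.
\end{equation}
The set $R(c)$ itself is non-reduced exactly when the label $3$ occurs.

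\begin{defn}
A labelling, or its symbol, is \textbf{admissible} if it has a mixed pair and, in case $l=1$, at most one of its four labels is $0$.
\end{defn}

For $l=2$ we need one more set:
\[ R^\ast=R(\Lambda,M^\ast,\Lambda),\qquad M^\ast=\Lambda\setminus(2a+2b+2\Lambda). \]

\begin{prop}\label{prop:exist}
The pairs $(R(c),G)$, for admissible $c$, and $(R^\ast,G)$ are mERSs with non-reduced quotient.
\end{prop}

\begin{proof}
In each case $S$ and $L$ are non-empty, symmetric and $\Lambda$-periodic, and $M$ is a symmetric subset of $\Lambda$. For $R(c)$ we have $2X\subset\Lambda=M$. For $R^\ast$ we have $2X=2\Lambda$, and $M^\ast$ is $2\Lambda$-periodic. So (R3) holds by Lemma \ref{lem:closure}. The image in $F/V$ is $BC_l$, which gives (R2), (R4) and (R5). Since $\Lambda\subset Q(R)\subset\bigoplus_i\Z\vep_i\oplus H$, axiom (R1) holds and $G$ is a marking. The quotient is non-reduced by \eqref{eq:mixed}, or because $\vep_1,2\vep_1\in R^\ast$.
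\end{proof}

\subsection{Weak classification}
The converse holds as well.

\begin{thm}\label{thm:weak}
Every mERS with non-reduced quotient is isomorphic to $(R^\ast,G)$, or to $(R(c),G)$ for an admissible labelling $c$.
\end{thm}

\section{Proof of Theorem \ref{thm:weak}}\label{sect:proof}

Let $(R,G)$ be a mERS such that $R/G$ is non-reduced.

\medskip\noindent
\textbf{Step 1: the three subsets.}
By (R4) and the Cauchy--Schwarz inequality, $|I(\alpha,\beta^\vee)|\leq4$ for all roots $\alpha,\beta$. These integers, for $\beta$ in a basis of $F$ consisting of roots, determine $\alpha$ modulo $V$. So the image of $R$ in $F/V$ is a finite root system. It is irreducible and non-reduced, hence equal to $BC_l$ after $I$ is rescaled.

Lift the simple roots of $BC_l$ to $R$, and identify the span of the lifts with $F/V$. The reflections in the lifts fix $V$ pointwise and generate all signed permutations of the $\vep_i$. Since also $R=-R$, we obtain $R=R(S,M,L)$ with non-empty symmetric sets. By the choice of lifts, $0\in S$, and $0\in M$ if $l\geq2$.

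\medskip\noindent
\textbf{Step 2: the lattice.}
If $l=1$, define $M$ to be the group generated by $2X$; then \eqref{eq:1} implies the inclusions \eqref{eq:2}. Thus \eqref{eq:2} holds in every rank, and by \eqref{eq:3} the set $M$ is a group unless $l=2$.

Let $\Lambda$ be the group generated by $M$, and put $H=\frac12\Lambda$. By \eqref{eq:2}, the sets $S$ and $L$ are $\Lambda$-periodic and $2X\subset M$. Therefore
\[ \Lambda\subset S\subset X\subset H . \]
The group $\Lambda$ is discrete, because $S\subset Q(R)$. On the other hand $Q(R)\subset\bigoplus_i\Z\vep_i\oplus H$. So $H$ is a full lattice in $V$ and $H\cap G\neq0$. Choose a basis $a,b$ of $H$ with $G=\R a$.

\medskip\noindent
\textbf{Step 3: the case $M=\Lambda$.}
Here $R=R(c)$ for a labelling $c$, which has a mixed pair by \eqref{eq:mixed}. If $l=1$, then $X$ contains $0$ and generates $H$, so it contains at least three of the four half-periods. Hence $c$ is admissible.

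\medskip\noindent
\textbf{Step 4: the case $M\neq\Lambda$.}
Here $l=2$. The set $M$ contains $0$, generates $\Lambda$, and is $2\Lambda$-periodic by \eqref{eq:2}. So it omits exactly one class $m+2\Lambda$ of $\Lambda/2\Lambda$. Translation by an element of $2X$ preserves $M$ and $\Lambda$, hence also the omitted class. Therefore $2X\subset2\Lambda$, which forces $S=L=\Lambda$.

Put $v=2a+2b-m\in\Lambda$. The linear map that sends $\vep_1$ to $\vep_1+v$ and fixes $\vep_2,a,b$ preserves the sets of short and of long roots. It replaces $M$ by $M+v=M-v=M^\ast$. So it is an isomorphism from $(R,G)$ onto $(R^\ast,G)$. \qed

\section{Isomorphic root systems}\label{sect:isom}

We now decide which of the systems in Section \ref{sect:list} are isomorphic.

\begin{thm}\label{thm:isom}
For admissible $c$ and $c'$, the mERSs $(R(c),G)$ and $(R(c'),G)$ of rank $l$ are isomorphic if and only if $c$ and $c'$ have the same symbol. None of them is isomorphic to $(R^\ast,G)$.
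\end{thm}

\begin{proof}
Let $f(x)=g(x)+v$ with $g\in GL(H)$ and $v\in H$. Since $v\equiv-v$ modulo $\Lambda$, the linear map that equals $g$ on $V$ and sends each $\vep_i$ to $\vep_i+v$ carries $R(c)$ onto $R(c\circ f^{-1})$. It preserves $G$ if $g(a)=a$. The translation by $b$ interchanges the two pairs of half-periods. The map $a\mapsto a$, $b\mapsto a+b$ interchanges the members of one pair and fixes those of the other. These two permutations generate all eight that respect the division into pairs. So equal symbols give isomorphic mERSs.

Conversely, let $\varphi$ be a linear bijection that maps one of our systems $R=R(S,M,L)$ onto another, $R'=R(S',M',L')$. The vectors $u$ such that $\alpha+\Z u\subset R$ for some $\alpha$ lie in $V$, because $BC_l$ is finite, and they include $\Lambda$. The same holds for $R'$, so $\varphi(V)=V$. The induced map on $F/V$ preserves $BC_l$. It therefore permutes the $\pm\vep_i$, these being the roots whose doubles are roots. In particular $\varphi$ is an isometry. After composing it with a signed permutation, we may assume that $\varphi(\vep_i)=\vep_i+v_i$ with $v_i\in V$. Then
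\begin{equation}\label{eq:M}
\varphi(M)+v_1+v_2=M'\qquad\text{if } l\geq2 .
\end{equation}
As $M^\ast$ is not a coset of a subgroup, this proves the last assertion.

Now let $R=R(c)$ and $R'=R(c')$. The affine map $f(x)=\varphi(x)+v_1$ of $V$ satisfies $\varphi(\vep_1+x)=\vep_1+f(x)$, so $c'\circ f=c$. Moreover $\varphi(H)=H$. For $l\geq2$ this follows by taking differences in \eqref{eq:M}. For $l=1$ it holds because, by admissibility, $H$ is generated by the differences of points with non-zero label. Since $f$ maps such a point into $H$, we also have $v_1\in H$. Thus $f$ permutes the half-periods. If $\varphi(G)=G$, then $\varphi(a)=\pm a$, so $f$ maps pairs to pairs and the symbols agree.
\end{proof}

\begin{rem}
If the marking is forgotten, we may also use the map $a\leftrightarrow b$, and then all $24$ permutations of the half-periods occur. The same proof shows that $R(c)$ and $R(c')$ are isomorphic as root systems exactly when they have the same multiset of labels. There are $\binom63=20$ multisets containing $3$, and $6$ containing $1$ and $2$ but not $3$. This recovers the $20$ non-reduced and $6$ reduced unmarked series of \cite[\S6.1]{FIS24}.
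\end{rem}

\section{Main theorem}\label{sect:main}

The classification is now complete. To state it in the form given in \cite[\S8]{FIS24}, we compute the elliptic diagrams. We shall see that the two ends of a diagram display the two pairs of the symbol.

\subsection{Elliptic diagrams}
We recall the definition from \cite[\S\S7.2, 7.5, 8.1]{FIS24}. Normalize $I$ so that short roots have norm $1$, and choose a generator $a_0$ of $Q(R)\cap G$. A \textbf{simple system} of $R/G$ is a basis of $F/G$, consisting of roots, in which the coordinates of each root are integers of one sign. Choose a lift $\Pi\subset R$ of a simple system such that, for every $\alpha\in\Pi$,
\begin{equation}\label{eq:choice}
\text{if $2\beta\notin R$ for some root $\beta\in\alpha+G$, then $2\alpha\notin R$.}
\end{equation}
Let $n_\alpha$ be the coprime positive integers with $\sum_{\alpha\in\Pi}n_\alpha\alpha\in V$. For $\alpha\in\Pi$, put $\nu=2$ if $2\ov\alpha\in R/G$, and $\nu=1$ otherwise. Let $k^{\rm nr}(\alpha)$ be the least positive number such that
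\[ \alpha^+=\nu\bigl(\alpha+k^{\rm nr}(\alpha)\,a_0\bigr) \]
is a root. (This root is written $(\alpha')^\ast$ in \cite{FIS24}.) The \textbf{exponent} of $\alpha$ is
\[ m_\alpha=I(\alpha,\alpha)\,n_\alpha/k^{\rm nr}(\alpha), \]
and $\alpha$ is \textbf{collapsed} if its exponent is not maximal.

\begin{defn}
The \textbf{elliptic diagram} has the \textbf{lower nodes} $\alpha\in\Pi$, and an \textbf{upper node} $\alpha^+$ for each $\alpha$ that is not collapsed. Its edges record the integers $I(\beta,\gamma^\vee)$ for all nodes $\beta,\gamma$. A node $\gamma$ is \textbf{black} if $2\gamma$ or $\frac12\gamma$ lies in $R$. Otherwise it is \textbf{gray} if $2\ov\gamma$ or $\frac12\ov\gamma$ lies in $R/G$, and \textbf{white} if not. An isomorphism of diagrams preserves lower and upper nodes, edges, colors and exponents.
\end{defn}

\subsection{The diagram of a symbol}
Let $R=R(c)$. By Theorem \ref{thm:isom}, we may assume that the pair $c(0)\,c(a)$ is mixed. Then $R/G$ contains the roots $\pm\vep_i\pm\vep_j+2\Z b$, as well as $\pm\vep_i+2\Z b$ and their doubles. The other pair decides whether it contains $\pm\vep_i+(2\Z+1)b$, and whether it contains their doubles. This gives Macdonald's four non-reduced systems \cite{Mac}. Their standard simple systems consist of $\ov\alpha_i=\vep_i-\vep_{i+1}$ $(0<i<l)$, $\ov\alpha_l=\vep_l$ and the following root $\ov\alpha_0$:
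\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}\hline
$c(b)\,c(a+b)$ & $22$, $02$ & $11$, $01$ & $00$ & mixed\\ \hline
$R/G$ & $BCC_l$ & $C^\vee BC_l$ & $BB_l^\vee$ & $C^\vee C_l$\\ \hline
$\ov\alpha_0$ & $2(b-\vep_1)$ & $b-\vep_1$ & $2b-\vep_1-\vep_2$ & $b-\vep_1$\\ \hline
\end{tabular}
\end{center}
In the case $00$ we call $\alpha_0$ and $\alpha_1$ the \textbf{fork nodes}. A lower node which is short or long is an \textbf{end node}. There is one end node for each pair other than $00$.

We use one more classical fact: any two simple systems of an affine root system are related by $\pm w$ with $w$ in its Weyl group (see \cite[\S4]{Mac}, or \cite[Theorem 3.1]{AYY}).

\begin{prop}\label{prop:diagram}
Up to isomorphism, the diagrams of $(R(c),G)$ and $(R^\ast,G)$ do not depend on $\Pi$ and $a_0$. They are as follows.
\begin{enumerate}
\item For $R(c)$, the collapsed nodes are the fork nodes and the end nodes whose pair contains $0$. Middle nodes are white. An end node $\alpha$ and its upper node have these colors:
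\begin{center}
\renewcommand{\arraystretch}{1.2}
{\rm\begin{tabular}{|c||c|c|c|c||c|c|c|c|c|}\hline
pair & 22 & 02 & 11 & 01 & 12 & 13 & 23 & 33 & 03\\ \hline
$\alpha$ & w & w & w & w & g & g & b & b & b\\ \hline
$\alpha^+$ & w & -- & w & -- & g & b & g & b & --\\ \hline
\end{tabular}}
\end{center}
The only exception is $[00|03]$ in rank $2$.
\item For $[00|03]$ in rank $2$ no node is collapsed, and for $R^\ast$ only $\alpha_0$ is collapsed. In both cases $\alpha_2$ and $\alpha_2^+$ are black and the other nodes are white.
\end{enumerate}
\end{prop}

\begin{proof}
The reflections of $R/G$ lift to reflections of $R$. The map $-\mathrm{id}$ preserves $(R,G)$, and so does the map that changes the sign of $a$ and fixes the other basis vectors. We may therefore assume that $\Pi$ lies over the standard simple system, and that $a_0=ea$ with $e>0$.

Consider $R(c)$. We have $2b=\sum N_\alpha\ov\alpha$, where $N_\alpha=1$ for fork nodes and long nodes, and $N_\alpha=2$ otherwise. Write $\alpha^+=\nu(\alpha+t_\alpha a)$. Up to a common positive factor which does not depend on $\Pi$, the exponents are
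\[ \mu_\alpha=I(\alpha,\alpha)\,N_\alpha/t_\alpha . \]
A middle node is white and has $t_\alpha=2$, so $\mu_\alpha=N_\alpha$.

An end node has the form $\alpha=n(\vep+x)$, with $\vep\in\{\vep_l,-\vep_1\}$ and $x\in H$. Here $n=2$ for the pairs $22$ and $02$, and $n=1$ otherwise. The pair is $c(x)\,c(x+a)$, and its order is forced by the fact that $\alpha$ is a root, except for $13$, where \eqref{eq:choice} forces $c(x)=1$. So the ordered pair $(c(x),c(x+a))$ is, in the order of the table,
\[ (2,2),\ (2,0),\ (1,1),\ (1,0),\ (1,2),\ (1,3),\ (3,2),\ (3,3),\ (3,0). \]
Since $\nu=2$ exactly for the mixed pairs, we get
\[ \alpha^+=\begin{cases}\nu n(\vep+x+a)&\text{if } c(x+a)\neq0,\\ \nu n(\vep+x+2a)&\text{if } c(x+a)=0.\end{cases} \]
Thus $t_\alpha=n$ or $2n$. As $I(\alpha,\alpha)N_\alpha=2n$, we have $\mu_\alpha=2$ or $1$, respectively. For a plain pair both nodes are white. For a mixed pair, a node is black if its half-period has label $3$, and gray otherwise.

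We have shown that $\mu_\alpha=1$ for the nodes named in (1), and $\mu_\alpha=2$ for all others. This proves (1), unless $\mu_\alpha=1$ for every $\alpha$. For $l=1$ that is excluded by admissibility. For $l\geq2$ it means that every middle node is a fork node and that the mixed pair contains $0$. Then $l=2$, the symbol is $[00|03]$, and no node is collapsed.

The system $R^\ast$ has the same quotient as $[00|03]$, and the same roots over $\ov\alpha_1$, $\ov\alpha_2$ and $2\ov\alpha_2$. Over $\ov\alpha_0$ it has $t_{\alpha_0}=4$, so $\mu_{\alpha_0}=\frac12$ and only $\alpha_0$ is collapsed. This proves (2). None of these results depends on the lift $\Pi$, and the edges depend only on the images of the nodes in $F/V$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
The systems $(R(c),G)$, one for each admissible symbol, together with $(R^\ast,G)$ if $l=2$, represent each isomorphism class of mERSs of rank $l$ with non-reduced quotient exactly once. They form $6$ reduced series, $34$ non-reduced series and one exceptional system. The number of classes is $32$ for $l=1$, $41$ for $l=2$, and $40$ for $l\geq3$.

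Two such mERSs are isomorphic if and only if their elliptic diagrams are isomorphic. The diagrams that occur are exactly those of Proposition \ref{prop:diagram}.
\end{thm}

\begin{proof}
The first sentence combines Proposition \ref{prop:exist} with Theorems \ref{thm:weak} and \ref{thm:isom}. There are $25$ symbols with one mixed pair and $15$ with two. The label $3$ is absent when one pair is $12$ and the other is plain or $12$, which gives $6$ symbols. In rank $1$, admissibility excludes the five symbols containing the pair $00$, and $[01|03]$, $[02|03]$, $[03|03]$.

An isomorphism of mERSs preserves the normalized form, by Sections \ref{sect:proof} and \ref{sect:isom}. So it carries a choice of $\Pi$ and $a_0$ to a choice with an isomorphic diagram, and by Proposition \ref{prop:diagram} the diagram is an invariant.

It remains to recover the system from its diagram. There are $l+1$ lower nodes. Some lower node is not white, and every such node is short. Since the diagram is connected, the edges then give the length of each node. They also match $\alpha^+$ with $\alpha$, the only lower node having positive product with it. A diagram of rank $2$ with a single end node has no upper middle node, except that there is one for $R^\ast$ and there are two for $[00|03]$. So these two systems are recognized. In every other diagram, an end node and its upper node return the two labels of their pair: read $3$ for a black node, $1$ for any other short node, $2$ for any other long node, and $0$ for a missing node. If there is a single end node, the other pair is $00$. Hence the diagram determines the symbol.
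\end{proof}

\section{Summary of root data}\label{sect:data}

This section is a dictionary between our symbols and \cite{FIS24}.

\subsection{Names}
The system $R^\ast$ is called $BB_2^{\vee(2)\ast}$ there. The name of any other system stands in the row and column given by its two pairs.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|c||c|c|c|c|c|}\hline
 & $12$ & $13$ & $23$ & $33$ & $03$\\ \hline\hline
$22$ & $BC_l^{(1,1)\ast}$ & $BCC_l^{(2)\ast_1}$ & $BCC_l^{(1)}$ & $BCC_l^{(2)}(2)$ & $BCC_l^{(1)\ast_{0'}}$\\
$02$ & $BC_l^{(1,2)}$ & $BCC_l^{(4)}$ & $BCC_l^{(1)\ast_0}$ & $BCC_l^{(2)\ast_0}$ & $BCC_l^{(2)}(1)$\\ \hline
$11$ & $BC_l^{(4,4)\ast}$ & $C^\vee BC_l^{(4)}$ & $C^\vee BC_l^{(2)\ast_1}$ & $C^\vee BC_l^{(2)}(2)$ & $C^\vee BC_l^{(4)\ast_{0'}}$\\
$01$ & $BC_l^{(4,2)}$ & $C^\vee BC_l^{(4)\ast_0}$ & $C^\vee BC_l^{(1)}$ & $C^\vee BC_l^{(2)\ast_0}$ & $C^\vee BC_l^{(2)}(1)$\\ \hline
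$00$ & $BC_l^{(2,2)\sigma}(1)$ & $BB_l^{\vee(4)}$ & $BB_l^{\vee(1)}$ & $BB_l^{\vee(2)}(2)$ & $BB_l^{\vee(2)}(1)$\\ \hline
$12$ & $BC_l^{(2,2)\sigma}(2)$ & $C^\vee C_l^{(4)\ast_1}$ & $C^\vee C_l^{(1)\ast_1}$ & $C^\vee C_l^{(2)\ast_{1'}}$ & \\
$13$ & & $C^\vee C_l^{(4)}$ & $C^\vee C_l^{(2)\ast_1}$ & $C^\vee C_l^{(2)\ast_l}$ & \\
$23$ & & & $C^\vee C_l^{(1)}$ & $C^\vee C_l^{(2)\ast_s}$ & \\
$33$ & & & & $C^\vee C_l^{(2)}(2)$ & \\
$03$ & $C^\vee C_l^{(2)\diamond}$ & $C^\vee C_l^{(4)\ast_0}$ & $C^\vee C_l^{(1)\ast_0}$ & $C^\vee C_l^{(2)\ast_0}$ & $C^\vee C_l^{(2)}(1)$\\ \hline
\end{tabular}}
\end{center}

\medskip
Read row by row, the four blocks give the diagrams of Tables 4, 5, 6 and 8 of \cite[\S8.4]{FIS24}, in the order in which they are numbered there. For $l=2$ the third block is replaced by their Table 7, whose entries are $[00|03]$, $R^\ast$, $[00|12]$, $[00|13]$, $[00|23]$, $[00|33]$.

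A name can also be checked against its definition in \cite[\S10]{FIS24} by evaluating four labels. For example, write $a',b'$ for the basis of $V$ used there. The system $C^\vee C_l^{(2)\diamond}$ has
\[ S=\Z a'+\Z b',\quad M=\Z a'+2\Z b',\quad 2L=\{ma'+2nb'\mid m\equiv n\bmod2\}. \]
So $a=\frac12a'$ and $b=b'$. The labels at $0,a,b,a+b$ are $3,0,1,2$, and the symbol is $[12|03]$.

\subsection{Counting numbers}
The tables of \cite{FIS24} also record the \textbf{counting number} $k(\gamma)$, the least positive integer $k$ with $\gamma+ka_0\in R$. Write $a_0=ea$ with $e>0$. If one of the pairs is $11$, $13$ or $33$, then $a$ is a difference of short roots, and $e=1$. Otherwise we may order the pairs so that short roots occur only over the half-periods $0$ and $b$. Then the coefficient of $a$ in every root is even, and $e=2$.

By the definition of $R(c)$, a middle root has $k=2/e$, and for an end node $\alpha$ the values are:
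\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c||c|c|c|c|c|}\hline
pair & 22 & 02 & 11 & 01 & 12 & 13 & 23 & 33 & 03\\ \hline
$e\,k(\alpha)$ & 2 & 4 & 1 & 2 & 2 & 1 & 2 & 1 & 2\\ \hline
$e\,k(\alpha^+)$ & 2 & 4 & 1 & 2 & 4 & 4 & 2 & 2 & 4\\ \hline
\end{tabular}
\end{center}
For $R^\ast$ we have $e=2$, and the counting numbers of $\alpha_0,\alpha_1,\alpha_2,\alpha_2^+$ are $2,1,1,2$.

\end{document}
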